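\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Rcl}{\mathcal{R}}
\newcommand{\Pcl}{\mathcal{P}}
\newcommand{\vs}{v_{\mathrm{start}}}
\newcommand{\va}{v_{\mathrm{acc}}}

\title{Optimal PRGs for Unbounded-Width Permutation and Regular ROBPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
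We determine the optimal seed length of pseudorandom generators (PRGs) for
two classes of read-once branching programs (ROBPs) of unbounded width.

For binary programs with length $n$ and a single accept node, and for error
$\eps$, we prove the following.
\begin{itemize}
\item Permutation ROBPs have an explicit PRG with seed length
$O(\log n\log(1/\eps))$. This is optimal for
$2^{-\sqrt n}\le\eps<1/16$.
\item Regular ROBPs have an explicit PRG with seed length
$O(\sqrt{n\log(1/\eps)})$. This is optimal for $2^{-n}\le\eps\le1/4$, even
among non-explicit generators with arbitrary real weights.
\end{itemize}
The first result removes the $\log n\log\log n$ term from the bound of Hoza,
Pyne, and Vadhan (ITCS'21). It also implies the recent
$O(\log n\log(w/\eps))$ bound of Cohen, Doron, and Goldgraber for width $w$.
The second result shows that the hitting sets of Bogdanov, Hoza, Prakriya,
and Pyne (CCC'22), whose seed length is $\widetilde O(\log n\log(1/\eps))$,
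cannot be matched by any PRG or weighted PRG.

We also give a deterministic algorithm that estimates the acceptance
probability of such a regular ROBP from $n^{O(1/\eps^2)}$ non-adaptive
queries. Thus at constant error polynomially many queries suffice, while
every estimator that is linear in the answers needs $2^{\Omega(\sqrt n)}$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A read-once branching program describes how a space-bounded algorithm, on a
fixed input, acts on its random bits. A basic question is how few random
bits are needed to imitate the uniform distribution for all programs of a
given type. All programs in this paper read bits, in the standard order.

\begin{definition}[ROBP]
An ROBP $B$ of length $n$ and width $w$ consists of layers $V_0,\ldots,V_n$
of $w$ nodes each, a start node $\vs\in V_0$, and a set of accept nodes in
$V_n$. For $t<n$, each node of $V_t$ has two edges into $V_{t+1}$, labeled
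$0$ and $1$. We write $B[u,x]$ for the node reached from $u$ by following
the bits of $x$. For $x\in\zo^n$, we set $B(x)=1$ if $B[\vs,x]$ is an accept
node, and $B(x)=0$ otherwise.
\end{definition}

\begin{definition}[PRG]
A map $G:\zo^d\to\zo^n$ is an $\eps$-PRG for a class $\mathcal F$ of Boolean
functions if $|\E_r f(G(r))-\E_x f(x)|\le\eps$ for all $f\in\mathcal F$,
where $r$ and $x$ are uniform. We call $d$ its seed length. The generator is
explicit if it is computable in space $O(d)$ and time $\poly(n,d)$.
\end{definition}

Nisan \cite{Nis92} and Impagliazzo, Nisan, and Wigderson \cite{INW94} gave
explicit PRGs for ROBPs with seed length $O(\log n\log(nw/\eps))$. Better
bounds are known for two subclasses.

\begin{definition}[Regular and permutation ROBPs]
An ROBP is regular if each node outside $V_0$ has exactly two incoming
edges, counted with multiplicity. It is a permutation ROBP if, in addition,
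these two edges always have different labels.
\end{definition}

For regular ROBPs, Braverman, Rao, Raz, and Yehudayoff \cite{BRRY14}
obtained seed length $O(\log n(\log\log n+\log(w/\eps)))$; see also Brody
and Verbin \cite{BV10}. For permutation ROBPs of constant width, Kouck\'y,
Nimbhorkar, and Pudl\'ak \cite{KNP11} obtained $O(\log n\log(1/\eps))$. De
\cite{De11} and Steinke \cite{Ste12} made the dependence on $w$ polynomial.
Recently Cohen, Doron, and Goldgraber \cite{CDG26} improved the seed length
to $O(\log n\log(w/\eps))$.

Hoza, Pyne, and Vadhan \cite{HPV21} discovered that no width bound is needed
when a permutation ROBP has only one accept node. Let $\Pcl_n$ and $\Rcl_n$
be the classes of functions computed by length-$n$ permutation and regular
ROBPs, respectively, of \emph{arbitrary width} and with a \emph{single
accept node}. They showed that the INW generator is an $\eps$-PRG for
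$\Pcl_n$ with seed length
\begin{equation}\label{eq:hpv}
   O\bigl(\log n\,(\log\log n+\log(1/\eps))\bigr),
\end{equation}
although a random function needs seed length $\Omega(n)$. They also proved a
lower bound that matches \eqref{eq:hpv} when $\eps\le1/\log n$, unless
$\eps$ is extremely small. For constant error, the optimal seed length was
left between $\log n$ and $\log n\log\log n$. Since the probabilistic method
fails here, this gap concerns non-explicit generators too.

Subsequent work on these classes considered three relaxations of PRGs.

\begin{definition}[WPRG \cite{BCG20}, deterministic sampler \cite{CH22}, and HSG]
Let $\mathcal F$ be a class of Boolean functions on $\zo^n$.
\begin{itemize}
\item A weighted PRG with error $\eps$ ($\eps$-WPRG) is a map
$G:\zo^d\to\zo^n$ together with weights $\omega:\zo^d\to\R$, such that
$|\E_r[\omega(r)f(G(r))]-\E f|\le\eps$ for all $f\in\mathcal F$. We put no
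bound on the weights.
\item A deterministic $\eps$-sampler is a deterministic algorithm that makes
queries to $f\in\mathcal F$ and outputs a number within $\eps$ of $\E f$.
\item A hitting set generator with threshold $\eps$ ($\eps$-HSG) is a map
$G:\zo^d\to\zo^n$ whose image meets $f^{-1}(1)$ for all $f\in\mathcal F$
with $\E f\ge\eps$.
\end{itemize}
\end{definition}

Pyne and Vadhan \cite{PV21} showed that WPRGs for $\Pcl_n$ beat all PRGs
when the error is small. After an improvement by Chen, Hoza, Lyu, Tal, and
Wu \cite{CHLTW23}, Cheng and Wu \cite{CW26a} reached seed length
$O(\log n(\log\log n+\sqrt{\log(1/\eps)})+\log(1/\eps))$. This is still
$O(\log n\log\log n)$ for constant error. For the larger class $\Rcl_n$,
Bogdanov, Hoza, Prakriya, and Pyne \cite{BHPP22} constructed an HSG with
seed length \eqref{eq:hpv}. Their guarantee is one-sided, which leaves the
question of whether the theorem of \cite{HPV21} itself extends to regular
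programs. We know of no earlier PRG or WPRG for $\Rcl_n$ with seed length
$o(n)$, and of no lower bound that rules out seed length \eqref{eq:hpv}.

\subsection{Our Results}

We settle the PRG problem for both classes, up to constant factors.

\paragraph{Permutation ROBPs.}
Our first result is that the INW generator works with expanders whose degree
depends on neither the length nor the width.

\begin{theorem}[PRG for permutation ROBPs]\label{thm:perm}
Let $n\ge2$, $a\ge1$, and $0<\eps\le1/2$. There is an explicit $\eps$-PRG
with seed length
\[
   O\bigl(\log n\cdot\log(a/\eps)\bigr)
\]
for length-$n$ permutation ROBPs of arbitrary width with at most $a$ accept
nodes.
\end{theorem}

For $a=1$ and $2^{-\sqrt n}\le\eps<1/16$, the lower bound argument of
\cite{HPV21} shows that this is optimal (see \cref{app:perm-lower}). In
particular, the seed length for constant error is $\Theta(\log n)$. Taking
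$a=w$ gives a new proof of the seed length of \cite{CDG26}.

\paragraph{Regular ROBPs.}
For regular programs the answer is exponentially larger.

\begin{theorem}[PRG for regular ROBPs]\label{thm:reg-upper}
For $2^{-n}\le\eps\le1/4$, there is an explicit $\eps$-PRG for $\Rcl_n$ with
seed length $O(\sqrt{n\log(1/\eps)})$.
\end{theorem}

\begin{theorem}[Lower bound for regular ROBPs]\label{thm:reg-lower}
For $2^{-n}\le\eps\le1/4$, every $\eps$-WPRG for $\Rcl_n$, and hence every
$\eps$-PRG, has seed length
\[
   d\ge\frac1{96}\sqrt{n\log(1/\eps)}.
\]
This holds even if the generator is only required to fool programs of width
at most $(n+1)2^d$.
\end{theorem}

So the theorem of \cite{HPV21} does not extend to regular programs. Also, in
contrast with $\Pcl_n$, weights save at most a constant factor at any error
in this range. We can further say exactly when a single accept node helps a
PRG for regular programs of bounded width.

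\begin{corollary}[All widths]\label{cor:widths}
Let $n,w\ge2$ and $2^{-n}\le\eps\le1/4$. The least seed length of a possibly
non-explicit $\eps$-PRG for length-$n$, width-$w$ regular ROBPs with a
single accept node is
\[
   \Theta\Bigl(\log(n/\eps)+\min\bigl\{\log w,\sqrt{n\log(1/\eps)}\bigr\}\Bigr).
\]
\end{corollary}

\paragraph{Deterministic samplers.}
A WPRG is a non-adaptive sampler whose output is linear in the answers. Our
last result shows that linearity is essential to \cref{thm:reg-lower}.

\begin{theorem}[Sampler for regular ROBPs]\label{thm:sampler}
For $n\ge2$ and $0<\eps\le1/2$, there is a deterministic $\eps$-sampler for
$\Rcl_n$ that runs in time $n^{O(1/\eps^2)}$. It queries only the strings of
Hamming weight at most $2\lceil2/\eps\rceil^2$.
\end{theorem}

Hamming balls were used in \cite{BRRY14} as hitting sets for regular ROBPs,
with radius about $w$. Here the radius does not depend on the width.

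\subsection{Technical Overview}

\paragraph{Avoiding the hybrid argument.}
Both generators rest on one lemma. If no single node of a regular ROBP has
correlation more than $1/K^2$ with the next input bit, then every node is
reached with the right probability, up to $2/K$. The usual hybrid argument
loses a factor $n$ in passing from unpredictability to pseudorandomness
\cite{FSUV13}. The weight argument of \cite{BRRY14} loses a factor that
grows with the width instead. Our lemma has neither loss.

We use the evolving sets of Morris and Peres \cite{MP05}, in the form given
for regular ROBPs by Cheng and Wu \cite{CW26b}. A set of $k$ nodes is
replaced by one of two sets in the previous layer, of sizes $k-s$ and $k+s$.
In \cite{CW26b}, the potential $k(w-k)$ shows that $s\ne0$ only $O(w^2)$
times in expectation. We use the potential $k(2K-k)/K^2$, frozen at $1$ for
$k\ge K$, and prove that it bounds the \emph{error} on every set of size
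$k$. This is an induction under a concave curve in the style of Lov\'asz and
Simonovits \cite{LS90}. For $k\ge K$ the claim is trivial, so the width
plays no role. For $k<K$, concavity pays for the error of the current step.

\paragraph{The two generators.}
For permutation ROBPs, we prove unpredictability by a second induction with
the same potential, over the levels of the INW generator. Let $\sigma^2$ be
the variance of the indicator vector of the image of a set under the left
half of the program. Recycling the seed through a $\lambda$-expander costs
$\lambda\sigma$, and concavity gains $\sigma^2/K^2$. The gain wins unless
$\sigma$ is small and positive. We show that this never happens: either
$\sigma=0$ or $\sigma^2\ge1/3$. Width-dependent dichotomies between trivial
and mixing blocks appear in \cite{KNP11,De11,Ste12}. Ours has an absolute
constant, so it can be applied to the program that acts on \emph{sets} of
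nodes.

For regular ROBPs, we output the vertices of an expander walk. Regularity
implies that the next-bit tests starting from the nodes of one layer have
total squared norm $1$. Hence even a program that remembers the whole walk
cannot select a good test.

\paragraph{The lower bound.}
A program of unbounded width can easily recognize the outputs of a
generator. Its difficulty is to bring them all to one node. A regular
program can merge two nodes whenever it knows the next bit at both of them,
even if that bit is the same. If the seed length is $d$, then some window of
$48d$ output bits can be guessed from the preceding bits with probability
$2^{-O(d^2/n)}$. We do all the merging inside this window.

Read backwards, a merging scheme is a betting strategy with integer stakes
and initial capital $1$. The capital after a suffix $y$ is the number of
nodes that accept $y$. The window has entropy at most $d$, so most of its
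bits are predictable backwards as well. A gambler who starts at a suitable
time therefore reaches capital $2^d$ with good probability. This provides
one node for every seed.

\paragraph{The sampler.}
The evolving set can be simulated with queries once we know the few layers
at which its size changes. We let two opposing players point out those
layers. Either player can keep the expected outcome close to the truth by
playing honestly, so the value of the game is a good estimate.

\section{Preliminaries}

Logarithms are binary, and $H$ is Shannon entropy. We write
$z_+=\max\{z,0\}$. The first $t$ bits of $x$ are denoted by $x_{\le t}$, and
$\Lambda$ is the empty string. For a set $S$ of nodes in one layer, $\one_S$
is its indicator vector and $B[S,x]=\{B[u,x]:u\in S\}$.

In a regular ROBP, exactly $2^{t-i}$ paths lead from $V_i$ to a given node
$v\in V_t$. Hence
\begin{equation}\label{eq:doubly}
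   \sum_{u\in V_i}\ \Pr_{x\in\zo^{t-i}}\bigl[B[u,x]=v\bigr]=1.
\end{equation}

\begin{definition}[Expander]
For $\Gamma:\zo^m\times\zo^\ell\to\zo^m$, let $(Ag)(\xi)=\E_y g(\Gamma(\xi,y))$.
We call $\Gamma$ a $\lambda$-expander if the operator $A$ is symmetric and
$\E(Ag)^2\le\lambda^2\,\E g^2$ for every $g:\zo^m\to\R$ with $\E g=0$.
\end{definition}

\begin{lemma}[{\cite{GG81}; see \cite[Section~8]{HLW06}}]\label{lem:expander}
For all $m\ge1$ and $0<\lambda\le1/2$, there is a $\lambda$-expander on
$\zo^m$ with $\ell=O(\log(1/\lambda))$ that is computable in space
$O(m+\ell)$ and time $\poly(m,\ell)$.
\end{lemma}

For even $m$, take a power of the Margulis--Gabber--Galil graph. For odd
$m$, append a random bit, take a step in $\zo^{m+1}$, and delete the last
bit.

Let $\xi,y$ be uniform and put $\zeta=\Gamma(\xi,y)$. Then $\zeta$ is
uniform. For vector-valued functions $f$ and $g$, the Cauchy--Schwarz
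inequality and the definition, applied in each coordinate, give the mixing
inequality
\begin{equation}\label{eq:mixing}
   \bigl|\E\langle f(\xi),g(\zeta)\rangle-\langle\E f,\E g\rangle\bigr|
   \le\lambda\,\bigl(\E\|f-\E f\|_2^2\bigr)^{1/2}
              \bigl(\E\|g-\E g\|_2^2\bigr)^{1/2}.
\end{equation}
If all values of $g$ are unit vectors, then the last factor is at most $1$.

\section{From unpredictability to pseudorandomness}
\label{sec:next-bit}

\subsection{A truncated potential}

For an integer $K\ge1$, define
\[
   \varphi_K(k):=1-\bigl((1-k/K)_+\bigr)^2\qquad(k\ge0).
\]
Thus $0\le\varphi_K(k)\le2k/K$, and $\varphi_K(k)=1$ for $k\ge K$.

\begin{lemma}\label{lem:potential}
Let $k$ be an integer with $0\le k<K$. Let $Y$ be a bounded random variable
with nonnegative integer values and mean $k$. Then
\[
   \E\,\varphi_K(Y)\le\varphi_K(k)-\frac{\E|Y-k|}{K^2}.
\]
\end{lemma}

\begin{proof}
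Put $z=K-k\ge1$ and $\Delta=Y-k$. We have
\[
   K^2\bigl(\varphi_K(k)-\varphi_K(Y)\bigr)+2z\Delta
   =\bigl((z-\Delta)_+\bigr)^2-z^2+2z\Delta
   =\begin{cases}
      \Delta^2,&\Delta\le z,\\
      z(2\Delta-z),&\Delta>z.
    \end{cases}
\]
Both expressions are at least $|\Delta|$, because $\Delta$ is an integer and
$z\ge1$. Take expectations and use $\E\Delta=0$.
\end{proof}

\subsection{The reduction}

Let $B$ be regular and let $S\subseteq V_t$ with $t\ge1$. As in
\cite{CW26b}, consider the two subsets of $V_{t-1}$
\[
   S^-:=\{u:B[u,0]\in S\text{ and }B[u,1]\in S\},
   \qquad
   S^+:=\{u:B[u,0]\in S\text{ or }B[u,1]\in S\}.
\]
Counting the edges that enter $S$ gives
\begin{equation}\label{eq:sizes}
   |S^-|+|S^+|=2|S|.
\end{equation}

For a random string $X\in\zo^n$ and a node $v\in V_t$ with $t<n$, define the
\emph{bias} at $v$ by
\[
   \beta_X(v):=\E\Bigl[\one\{B[\vs,X_{\le t}]=v\}\cdot(-1)^{X_{t+1}}\Bigr].
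\]

\begin{lemma}[Unpredictability implies pseudorandomness]\label{lem:next-bit}
Let $B$ be a regular ROBP with at most $a$ accept nodes, and let $K\ge1$ be
an integer. If $|\beta_X(v)|\le1/K^2$ for every node $v\notin V_n$, then
\[
   |\E B(X)-\E B|\le 2a/K.
\]
\end{lemma}

\begin{proof}
For $S\subseteq V_t$, let $p(S)=\Pr[B[\vs,X_{\le t}]\in S]$. Let $\bar p(S)$
be the same probability for a uniform input, and put
$e(S)=p(S)-\bar p(S)$. It suffices to prove that
\[
   |e(S)|\le\varphi_K(|S|)\qquad\text{for all }S\subseteq V_t.
\]
We use induction on $t$. For $t=0$ we have $e(S)=0$.

Let $t\ge1$ and $k=|S|$. If $k\ge K$, the claim holds because $|e(S)|\le1$.
Suppose $k<K$. By \eqref{eq:sizes}, $|S^\pm|=k\pm s$ for some integer
$s\ge0$. From each of the $2s$ nodes $u\in S^+\setminus S^-$, exactly one
bit $b_u$ leads into $S$. The probability of reaching $u$ and then reading
$b_u$ is $\frac12\bigl(p(\{u\})+(-1)^{b_u}\beta_X(u)\bigr)$. Therefore
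\[
   p(S)=\frac{p(S^-)+p(S^+)}2
        +\frac12\sum_{u\in S^+\setminus S^-}(-1)^{b_u}\beta_X(u).
\]
The same identity holds for $\bar p$, without the last sum. Subtracting and
using the induction hypothesis,
\[
   |e(S)|\le\frac{\varphi_K(k-s)+\varphi_K(k+s)}2+\frac{s}{K^2}
   \le\varphi_K(k),
\]
where the last step is \cref{lem:potential}.
\end{proof}

\section{An optimal PRG for permutation ROBPs}
\label{sec:perm}

This section proves \cref{thm:perm}. Fix $\lambda$. The INW generators
\cite{INW94} are the maps $G_j:\zo^{d_j}\to\zo^{2^j}$ given by $d_0=1$,
$G_0(b)=b$, and the concatenation
\[
   G_{j+1}(\xi,y):=G_j(\xi)\,G_j(\zeta),\qquad \zeta=\Gamma_j(\xi,y).
\]
Here $\Gamma_j$ is the $\lambda$-expander on $\zo^{d_j}$ from
\cref{lem:expander}. Thus $d_j=1+O(j\log(1/\lambda))$. One output bit is
computed by descending through the $j$ levels and keeping only the current
seed, so $G_j$ is explicit.

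In a permutation ROBP, the map $u\mapsto B[u,x]$ is a bijection between
layers for every fixed string $x$. We use this throughout the section.

\subsection{A gap in the transition probabilities}

\begin{lemma}\label{lem:gap}
Suppose $\lambda\le1/9$. Let $B$ be a permutation ROBP of length $2^j$, and
let $u\in V_0$ and $v\in V_{2^j}$. Then $\Pr_r[B[u,G_j(r)]=v]$ is either
equal to $1$ or at most $2/3$.
\end{lemma}

\begin{proof}
For $j=0$ the probability is $0$, $1/2$, or $1$. Assume the lemma for $j$,
and let $B$ have length $2h$, where $h=2^j$. Let $z(\xi)=B[u,G_j(\xi)]$, and
let $z'(\zeta)$ be the unique node of $V_h$ with
$B[z'(\zeta),G_j(\zeta)]=v$. The probability in question is
$\Pr[z(\xi)=z'(\zeta)]$.

Let $p$ and $q$ be the distributions of $z(\xi)$ and $z'(\zeta)$. The
induction hypothesis, applied to the two halves of $B$, shows that every
entry of $p$ and of $q$ is $1$ or at most $2/3$. If $p$ is a point mass,
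then our probability is an entry of $q$, and we are done. The same holds
with $p$ and $q$ exchanged.

Otherwise all entries of both vectors are at most $2/3$. If the largest
entry $\pi$ of $p$ is at most $1/2$, then $\|p\|_2^2\le1/2$. If
$1/2<\pi\le2/3$, then $\|p\|_2^2\le\pi^2+(1-\pi)^2\le5/9$. Likewise
$\|q\|_2^2\le5/9$. Applying \eqref{eq:mixing} to $\one_{\{z(\xi)\}}$ and
$\one_{\{z'(\zeta)\}}$ gives
\[
   \Pr[z(\xi)=z'(\zeta)]\le\langle p,q\rangle+\lambda
   \le\frac59+\frac19=\frac23.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:variance}
Suppose $\lambda\le1/9$. Let $B$ be a permutation ROBP of length $2^j$, let
$S\subseteq V_0$, and let $T=B[S,G_j(r)]$ for a uniform seed $r$. Then
$\sigma^2:=\E\|\one_T-\E\one_T\|_2^2$ is either $0$ or at least $1/3$.
\end{corollary}

\begin{proof}
The transitions of $B$ act bijectively on subsets of size $|S|$. This
defines a permutation ROBP whose nodes are those subsets. By
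\cref{lem:gap}, either $T$ is constant, and then $\sigma=0$, or $T$ takes
each value with probability at most $2/3$. In the second case let $T'$ be an
independent copy of $T$. Distinct sets of equal size differ in at least two
elements, so
\[
   2\sigma^2=\E|T\triangle T'|\ge2\Pr[T\ne T']\ge2/3.\qedhere
\]
\end{proof}

\subsection{Unpredictability of the INW generator}

To bound the bias, we allow a set of start nodes.

\begin{lemma}\label{lem:inw-bias}
Let $K\ge1$ be an integer and suppose $\lambda\le\min\{1/9,1/(2K^2)\}$. Let
$B$ be a permutation ROBP of length $2^j$, and let $X$ be the output of
$G_j$ on a uniform seed. For all $0\le t<2^j$, $v\in V_t$, and
$S\subseteq V_0$, the quantity
\[
   b(S):=\E\Bigl[\one\{v\in B[S,X_{\le t}]\}\cdot(-1)^{X_{t+1}}\Bigr]
\]
satisfies $|b(S)|\le\varphi_K(|S|)$.
\end{lemma}

\begin{proof}
For $j=0$ we have $t=0$ and $b(S)=0$. Assume the lemma for $j$. Let $B$ have
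length $2h$, where $h=2^j$, and write $X=G_j(\xi)G_j(\zeta)$. If $t<h$,
apply the induction hypothesis to the left half of $B$. If $|S|\ge K$, use
$|b(S)|\le1$. So assume that $t\ge h$ and $k:=|S|<K$.

\paragraph{Separating the two halves.}
Let $T(\xi)=B[S,G_j(\xi)]\subseteq V_h$. Let $z(\zeta)$ be the unique node
of $V_h$ from which the first $t-h$ bits of $G_j(\zeta)$ lead to $v$. Define
the unit vector
\[
   g(\zeta):=(-1)^{G_j(\zeta)_{t-h+1}}\,\one_{\{z(\zeta)\}}.
\]
Then $b(S)=\E\langle\one_{T(\xi)},g(\zeta)\rangle$. Put
\[
   \rho:=\E\one_{T(\xi)},\qquad
   \sigma^2:=\E\|\one_{T(\xi)}-\rho\|_2^2=\sum_{u\in V_h}\rho_u(1-\rho_u).
\]
By \eqref{eq:mixing},
\begin{equation}\label{eq:split}
   |b(S)|\le|\langle\rho,\E g\rangle|+\lambda\sigma.
\end{equation}
The induction hypothesis for the right half of $B$ says that
\begin{equation}\label{eq:right}
   |\langle\one_Q,\E g\rangle|\le\varphi_K(|Q|)
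   \qquad\text{for every }Q\subseteq V_h.
\end{equation}

\paragraph{The gain from concavity.}
For $\theta$ uniform in $(0,1]$, let $Q_\theta=\{u:\rho_u\ge\theta\}$. Then
$\E\one_{Q_\theta}=\rho$. Since $|T(\xi)|=k$ for all $\xi$, we have
$\E|Q_\theta|=k$. Let $\theta'$ be an independent copy of $\theta$. The sets
$Q_\theta$ and $Q_{\theta'}$ are nested, so
\[
   2\sigma^2=\E|Q_\theta\triangle Q_{\theta'}|
   =\E\bigl||Q_\theta|-|Q_{\theta'}|\bigr|
   \le2\,\E\bigl||Q_\theta|-k\bigr|.
\]
By \eqref{eq:right} and \cref{lem:potential},
\begin{equation}\label{eq:gain}
   |\langle\rho,\E g\rangle|\le\E\,\varphi_K(|Q_\theta|)
   \le\varphi_K(k)-\frac{\sigma^2}{K^2}.
\end{equation}

\paragraph{Comparing gain and loss.}
By \cref{cor:variance}, either $\sigma=0$ or $\sigma>1/2$. In both cases
$\lambda\sigma\le\sigma/(2K^2)\le\sigma^2/K^2$. Now \eqref{eq:split} and
\eqref{eq:gain} give $|b(S)|\le\varphi_K(k)$.
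\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:perm}}{Theorem 1}}

\begin{proof}
Let $j=\lceil\log n\rceil$, and set
\[
   K_0=\lceil2a/\eps\rceil,\qquad K=2K_0^2,\qquad\lambda=1/(2K^2).
\]
The generator outputs the first $n$ bits of $G_j$. Given a program, extend
it to length $2^j$ by identity transitions. \Cref{lem:inw-bias} with
$S=\{\vs\}$ bounds the absolute bias at every node by
$\varphi_K(1)\le2/K=1/K_0^2$. By \cref{lem:next-bit}, the error is at most
$2a/K_0\le\eps$. The seed length is
$1+O(j\log(1/\lambda))=O(\log n\log(a/\eps))$.
\end{proof}

\section{An optimal PRG for regular ROBPs}
\label{sec:reg-upper}

Golowich and Vadhan \cite{GV22} showed that expander walks fool permutation
ROBPs of any width and length, with error $O(\lambda)$ in $\ell_2$-distance.
For regular ROBPs we obtain error $O(\sqrt\lambda)$ per accept node.

\begin{lemma}[Expander walks fool regular ROBPs]\label{lem:walk}
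Let $K\ge1$ be an integer, and let $\Gamma$ be a $\lambda$-expander on
$\zo^m$ with $\lambda\le1/K^2$. Choose $Z_1,y_2,\ldots,y_r$ independently
and uniformly, and put $Z_i=\Gamma(Z_{i-1},y_i)$. Let $X$ consist of the
first $n\le rm$ bits of $Z_1\cdots Z_r$. Then $|\E B(X)-\E B|\le2a/K$ for
every length-$n$ regular ROBP $B$ with at most $a$ accept nodes.
\end{lemma}

\begin{proof}
By \cref{lem:next-bit}, it suffices to show that $|\beta_X(v)|\le\lambda$
for all $t<n$ and $v\in V_t$. Write $t=im+j$ with $0\le j<m$. For
$u\in V_{im}$, define $g_u:\zo^m\to\R$ by
\[
   g_u(z):=\one\{B[u,z_{\le j}]=v\}\cdot(-1)^{z_{j+1}}.
\]
Each $g_u$ has mean zero, and $\sum_u\E g_u^2=1$ by \eqref{eq:doubly}.

If $i=0$, then $\beta_X(v)=\E g_{\vs}=0$. Otherwise let
$U=B[\vs,Z_1\cdots Z_i]$. Since $y_{i+1}$ is independent of $(U,Z_i)$,
\[
   \beta_X(v)=\E\,g_U(Z_{i+1})=\E\,(Ag_U)(Z_i).
\]
The vertex $Z_i$ is uniform. Therefore
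\[
   \beta_X(v)^2\le\E\bigl[(Ag_U)(Z_i)^2\bigr]
   \le\sum_{u\in V_{im}}\E\bigl[(Ag_u)(Z_i)^2\bigr]
   \le\lambda^2\sum_{u\in V_{im}}\E g_u^2=\lambda^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:reg-upper}]
Apply \cref{lem:expander,lem:walk} with
\[
   K=\lceil2/\eps\rceil,\qquad\lambda=1/K^2,\qquad
   m=\bigl\lceil\sqrt{n\log(1/\eps)}\bigr\rceil,\qquad r=\lceil n/m\rceil.
\]
The error is at most $\eps$, and the walk is explicit. Its seed length is
$m+(r-1)\cdot O(\log(1/\eps))=O(\sqrt{n\log(1/\eps)})$.
\end{proof}

\section{The lower bound for regular ROBPs}
\label{sec:reg-lower}

This section proves \cref{thm:reg-lower} and \cref{cor:widths}. For a
distribution $P$ on $\zo^n$ and a string $u$ of length at most $n$, let
$P(u)$ be the probability that a sample begins with $u$. The main step is
the following distinguisher.

\begin{lemma}[Distinguishing distributions of small support]\label{lem:attack}
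Let $d\ge1$ and $m$ be integers with $48d\le m\le n/2$. Let $P$ be a
distribution on $\zo^n$ supported on at most $2^d$ strings. There are an
integer $t$ with $n/2+m\le t\le n$ and a set
$C\subseteq\{u\in\zo^t:P(u)>0\}$ such that
\[
   \sum_{u\in C}P(u)\ge\Bigl(1-\frac{4d}m\Bigr)2^{-4dm/n},
\]
and $f(x)=\one\{x_{\le t}\in C\}$ is computed by a regular ROBP of width
$(n+1)2^d$ with a single accept node.
\end{lemma}

Since $|C|\le2^d$, under the uniform distribution this function satisfies
\begin{equation}\label{eq:uniform}
   \E f\le2^{d-t}\le2^{-n/2-47}.
\end{equation}

\subsection{Completing a partial program}

A \emph{partial program} is like an ROBP with a single accept node, except
that layers may have different sizes and edges may be missing. It rejects an
input that calls for a missing edge.

\begin{lemma}\label{lem:complete}
Suppose a partial program of length $n$ has at most $w$ nodes per layer and
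all in-degrees at most $2$. Then a regular ROBP of width $(n+1)w$ with a
single accept node computes the same function.
\end{lemma}

\begin{proof}
Add isolated nodes until every layer has $w$ nodes. If there are $e$ edges
between two consecutive layers, then $2w-e$ labeled outgoing edges are
missing, and the in-degrees fall short of $2$ by $2w-e$ in total. So we can
add the missing edges in such a way that all in-degrees become $2$. Call the
added edges \emph{new}.

Attach a counter in $\mathbb Z_{n+1}$ to the nodes. A new edge increases the
counter by $1$, and an old edge leaves it unchanged. For each counter value
$i$, every edge into $v$ gives exactly one edge into $(v,i)$. Hence the
resulting program is regular. Let it start at $(\vs,0)$ and accept only at
$(\va,0)$, where $\va$ is the original accept node. A path has only $n$
edges, so it ends with counter $0$ exactly when it uses no new edge.
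\end{proof}

\subsection{Betting with integer stakes}

A \emph{betting strategy} of length $m$ assigns a nonnegative integer $c(y)$
to each binary string $y$ of length at most $m$, such that
\[
   c(\Lambda)=1,\qquad c(0y)+c(1y)=2c(y)\quad\text{whenever }|y|<m.
\]
It records the capital of a gambler who sees a string from right to left and
makes fair bets on its bits. Integer-valued strategies have been studied in
algorithmic randomness \cite{BST12}. The difficulty with them is that a
gambler with capital $1$ cannot bet without risking ruin.

\begin{lemma}\label{lem:betting}
Let $d\ge1$ and $m\ge48d$ be integers, and let $Y\in\zo^m$ be a random
string with $H(Y)\le d$. There is a betting strategy with
$\Pr[c(Y)\ge2^d]\ge1-4d/m$.
\end{lemma}

\begin{proof}
In round $i\in\{1,\ldots,m\}$, the gambler predicts the bit $Y_{m+1-i}$ by
its most likely value given the bits to its right. Ties and histories of
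probability zero are handled arbitrarily. Let $M$ be the number of mistakes.
A bit with mean $p$ has entropy at least $2\min\{p,1-p\}$. By the chain
rule, $\E M\le H(Y)/2\le d/2$.

\paragraph{Choosing when to start.}
Put $h=24d$. Given $Y$, call $s\in\{0,\ldots,m-h\}$ \emph{bad} if, for some
$1\le j\le h$, the rounds $s+1,\ldots,s+j$ contain more than $j/4$ mistakes.
The covering argument of the Hardy--Littlewood maximal inequality shows that
at most $4M$ values are bad. Indeed, take the least bad $s$ and a
corresponding $j$, then the least bad value that is at least $s+j$, and so
on. Each choice accounts for at most $j$ bad values and for more than $j/4$
mistakes, and the chosen intervals of rounds are disjoint.

The expected number of bad values is thus at most $2d$, out of
$m-h+1\ge m/2$ candidates. Fix an $s$ that is bad with probability at most
$4d/m$.

\paragraph{The strategy.}
In each of the rounds $s+1,\ldots,s+h$, a gambler with capital $\kappa$
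stakes $\lceil\kappa/2\rceil$ on the predicted bit. In all other rounds the
stake is $0$. This defines a betting strategy. A correct bet gives capital
at least $3\kappa/2$. A mistake leaves $\lfloor\kappa/2\rfloor$, which is at
least $\kappa/3$ if $\kappa\ge2$.

Suppose that $s$ is not bad for $Y$. We claim that after $j$ betting rounds
with $e$ mistakes, the capital is at least $(3/2)^{j-e}3^{-e}$. A correct
bet preserves the claim. If the $j$-th bet is the $e$-th mistake, then
$j-e\ge3e$. The capital before this bet is then at least
\[
   (3/2)^{j-e}3^{-(e-1)}\ge3\cdot(9/8)^e\ge2,
\]
so the mistake also preserves the claim. At the end $j=24d$ and $e\le6d$.
Hence
\[
   c(Y)\ge(3/2)^{18d}\,3^{-6d}=(9/8)^{6d}\ge2^d.\qedhere
\]
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{lem:attack}}{the main lemma}}

\begin{proof}
Let $X$ have distribution $P$, so that $H(X)\le d$.

\paragraph{Guessing a window.}
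Consider the $J=\lfloor n/(2m)\rfloor\ge n/(4m)$ disjoint windows of
positions $(T,T+m]$, where $T=n-jm$ and $1\le j\le J$. Each has $T\ge n/2$.
By the chain rule, for one of them the string $W=X_{T+1}\cdots X_{T+m}$
satisfies
\[
   H(W\mid X_{\le T})\le d/J\le4dm/n.
\]
For each $u\in\zo^T$ with $P(u)>0$, let $\psi(u)$ be a most likely value of
$W$ given $X_{\le T}=u$. Let $\mathcal E$ be the event that
$W=\psi(X_{\le T})$. A distribution with entropy $\eta$ has an outcome of
probability at least $2^{-\eta}$. By Jensen's inequality,
\[
   \Pr[\mathcal E]\ge2^{-H(W\mid X_{\le T})}\ge2^{-4dm/n}.
\]

Conditioned on $\mathcal E$, the string $W$ takes at most $2^d$ values.
Apply \cref{lem:betting} to this conditional distribution to obtain a
strategy $c$. Put $t=T+m$ and
\[
   D:=\{u\in\zo^T:P(u)>0,\ c(\psi(u))\ge2^d\},
   \qquad
   C:=\{u\psi(u):u\in D\}.
\]
Every string in $C$ has positive probability, and
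\[
   \Pr[X_{\le t}\in C]
   =\Pr[\mathcal E]\cdot\Pr[c(W)\ge2^d\mid\mathcal E]
   \ge\Bigl(1-\frac{4d}m\Bigr)2^{-4dm/n}.
\]

\paragraph{Building the program.}
We construct a partial program in three parts.
\begin{enumerate}
\item Layers $0,\ldots,T$ form the tree of prefixes of the strings in $D$,
with the root as start node.
\item For each string $y$ with $|y|\le m$, layer $t-|y|$ contains the nodes
$(y,1),\ldots,(y,c(y))$. For $|y|<m$, there are exactly $2c(y)$ nodes of the
form $(0y,i)$ or $(1y,i)$. Map them two-to-one onto the nodes $(y,i')$. Give
each node $(by,i)$ a single outgoing edge, labeled $b$, to its image.
\item Each layer after $t$ has one node. Both edges of the node in the
previous layer lead to it. The node in layer $n$ is the accept node.
\end{enumerate}
To join the first two parts, identify each leaf $u\in D$ with a node
$(\psi(u),i)$, using different nodes for different leaves. This is possible
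because $|D|\le2^d\le c(\psi(u))$.

All in-degrees are at most $2$. From a node $(y,i)$, the program reaches
layer $t$ if and only if the next $|y|$ bits are $y$. So it accepts $x$ if
and only if $x_{\le t}\in C$. Finally, delete the nodes that are unreachable
from the start node. Each of the layers $0,\ldots,T$ then has at most $|D|$
nodes. Nodes in layers $T,\ldots,t-1$ have out-degree one, so the later
layers have at most $|D|$ nodes too. Apply \cref{lem:complete} with $w=2^d$.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:reg-lower}}{Theorem 3}}

\begin{proof}
Let $(G,\omega)$ be an $\eps$-WPRG with seed length $d$. We have $d\ge1$,
since one of the width-$2$ functions $x_1$ and $1-x_1$ vanishes at any given
string. If $d>n/96$, the bound follows from $\log(1/\eps)\le n$. So assume
$d\le n/96$.

\paragraph{Removing the weights.}
For a string $u$ of length at most $n$, let
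\[
   \nu(u):=\E_r\bigl[\omega(r)\cdot\one\{G(r)\text{ begins with }u\}\bigr].
\]
The constant function $1$ has width one, so $\nu(\Lambda)\ge1-\eps\ge3/4$.
Define a distribution $P$ by generating one bit at a time. After a prefix
$u$ with $\nu(u)>0$, choose the bit $b$ with probability
\[
   \frac{\nu(ub)_+}{\nu(u0)_++\nu(u1)_+}.
\]
The denominator is at least $\nu(u0)+\nu(u1)=\nu(u)>0$. The process only
visits prefixes with positive $\nu$, so it is well defined and ends in the
image of $G$. Each step that it takes has probability at most
$\nu(ub)/\nu(u)$. Multiplying these bounds gives
\begin{equation}\label{eq:dominate}
   \nu(u)\ge\nu(\Lambda)P(u)\ge\tfrac34P(u)
   \qquad\text{whenever }P(u)>0.
\end{equation}

\paragraph{Applying the distinguisher.}
Apply \cref{lem:attack} to $P$ with $m=48d$, obtaining $C$ and $f$. Put
$\gamma=2^{-192d^2/n}$, and note that $\gamma\ge2^{-n/48}$. By
\eqref{eq:dominate} and \eqref{eq:uniform},
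\[
   \eps\ge\E_r[\omega(r)f(G(r))]-\E f
   =\sum_{u\in C}\nu(u)-\E f
   \ge\frac34\cdot\frac{11}{12}\,\gamma-2^{-47}\gamma\ge\frac\gamma2.
\]
Thus $192d^2/n\ge\log(1/\eps)-1\ge\frac12\log(1/\eps)$. This gives
$d\ge\sqrt{n\log(1/\eps)/384}$, which implies the theorem.
\end{proof}

\begin{remark}[Error close to one]
Let $G$ be any map with seed length $1\le d\le\sqrt n/48$. Apply
\cref{lem:attack} to its output distribution with $m=\lceil\sqrt n\rceil$.
The resulting function in $\Rcl_n$ has distinguishing advantage
$1-O(d/\sqrt n)$. Hence generators with polylogarithmic seed length,
including those of \cite{Nis92,INW94}, have error $1-o(1)$ on $\Rcl_n$.
\end{remark}

\begin{proof}[Proof of \cref{cor:widths}]
There are $2^{O(nw\log w)}$ programs of width $w$. By Hoeffding's inequality
and a union bound, some function with seed length $O(\log(nw/\eps))$ is an
$\eps$-PRG for them. Together with \cref{thm:reg-upper}, this gives the
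upper bound.

For the lower bound, let $G$ be an $\eps$-PRG with seed length $d$. Narrower
programs can be padded to width $w$, and parities are width-$2$ permutation
ROBPs. So every nonconstant character of $\mathbb F_2^n$ has expectation at
most $2\eps<1$ in absolute value under $G$. The outputs of $G$ therefore
span $\mathbb F_2^n$, which gives $d\ge\log n$. Their collision probability
is at least $2^{-d}$, and by Parseval's identity it is at most
$2^{-n}+4\eps^2\le2\eps$. Hence $d=\Omega(\log(n/\eps))$. If
$(n+1)2^d\le w$, then \cref{thm:reg-lower} applies. Otherwise
$\log w<d+\log(n+1)\le3d$.
\end{proof}

\section{A deterministic sampler for regular ROBPs}
\label{sec:sampler}

This section proves \cref{thm:sampler}. Set $K=\lceil2/\eps\rceil$ and
$R=K^2$.

\subsection{The number of active steps}

Let $B$ be a regular ROBP with a single accept node $\va$. We use the
following estimator from \cite{CW26b}. Choose independent uniform signs
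$\tau_n,\ldots,\tau_1\in\{-,+\}$, and define
\[
   S_n=\{\va\},\qquad S_{t-1}=S_t^{\tau_t}.
\]
Given $S_t$, the probability that $u\in S_{t-1}$ is the fraction of the two
edges from $u$ that enter $S_t$. By backward induction, $\Pr[u\in S_t]$ is
the acceptance probability from $u$. In particular,
\begin{equation}\label{eq:unbiased}
   \Pr[\vs\in S_0]=\E B.
\end{equation}
Call step $t$ \emph{active} if $S_t^-\ne S_t^+$, and let $N$ be the number
of active steps. We need a bound on $N$ that does not depend on the width.

\begin{lemma}\label{lem:active}
$\Pr[N\ge R]\le\eps$.
\end{lemma}

\begin{proof}
Let $N_t$ count the active steps among $n,\ldots,t+1$, and put
$M_t=\varphi_K(|S_t|)+N_t/K^2$. Stop the sequence $M_n,M_{n-1},\ldots,M_0$
when it first becomes at least $1$. Before this happens we have $|S_t|<K$.
By \eqref{eq:sizes}, an active step changes the size by $+s$ or $-s$ with
equal probability, for some integer $s\ge1$. An inactive step changes
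neither the size nor the count. By \cref{lem:potential}, the stopped
sequence is a nonnegative supermartingale. So it reaches a value of at least
$1$ with probability at most $M_n=\varphi_K(1)\le\eps$. This event occurs
whenever $N\ge K^2$.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:sampler}}{Theorem 4}}

\begin{proof}
Given $f\in\Rcl_n$, the sampler outputs the value of the following game of
perfect information. As in refereed games \cite{FK97}, one honest player
will suffice.

\paragraph{The game.}
Two players, Max and Min, may each \emph{call} at most $R$ times. Start with
$F_n=f$. For $t=n,\ldots,1$, first Max and then Min decides whether to call.
If neither calls, set $F_{t-1}(x)=F_t(x0)$ for $x\in\zo^{t-1}$. Otherwise a
fair public coin chooses between
\[
   F_{t-1}(x)=F_t(x0)\wedge F_t(x1)
   \qquad\text{and}\qquad
   F_{t-1}(x)=F_t(x0)\vee F_t(x1).
\]
The payoff is the bit $F_0(\Lambda)$. Max tries to maximize its expectation
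and Min tries to minimize it.

\paragraph{Query and time analysis.}
At most $2R$ positions are called in any play. The payoff is computed from
the values of $f$ on the at most $4^R$ strings supported on those positions.
All these strings have Hamming weight at most $2R$. There are at most
$(n+1)^{2R}4^R$ plays. Thus backward induction computes the value exactly in
time $n^{O(R)}$.

\paragraph{Error analysis.}
Fix a regular ROBP $B$ for $f$ with a single accept node. Couple the game
with the sets $S_t$ by using $\tau_t$ as the coin at step $t$, with $-$ for
$\wedge$ and $+$ for $\vee$. The sign is revealed only if step $t$ is
called. The \emph{honest strategy} calls exactly at the active steps, until
its calls run out. This is a legal strategy. The signs at inactive steps do
not affect the sets, so a player who has called all earlier active steps
knows $S_t$.

Suppose one player is honest and $N\le R$. We claim that
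\[
   F_t(x)=\one\{B[\vs,x]\in S_t\}\qquad\text{for all }t\text{ and }x\in\zo^t,
\]
whatever the other player does. This holds for $t=n$. If it holds for $t$,
then the $\wedge$ and $\vee$ updates give the indicators of reaching $S_t^-$
and $S_t^+$, respectively. This proves the claim for $t-1$ if step $t$ is
called. If it is not called, then it is inactive. The two indicators then
agree, and $F_t(x0)$ lies between them, so the claim again holds for $t-1$.

Hence the payoff equals $\one\{\vs\in S_0\}$ whenever $N\le R$. By
\eqref{eq:unbiased} and \cref{lem:active}, the expected payoff is within
$\eps$ of $\E f$ if either player is honest. An honest Max shows that the
value is at least $\E f-\eps$, and an honest Min shows that it is at most
$\E f+\eps$.
\end{proof}

\appendix

\section{The lower bound for permutation ROBPs}
\label{app:perm-lower}

The lower bound for $\Pcl_n$, and the test behind it, are due to Hoza, Pyne,
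and Vadhan \cite{HPV21}. For completeness we prove the form needed for the
optimality of \cref{thm:perm}.

\begin{proposition}
Let $0<\eps<1/16$, $L=\log(1/\eps)$, and $n\ge\lceil L\rceil$. Every
$\eps$-PRG for $\Pcl_n$ has seed length at least
$\frac L8\lfloor\log(n/\lceil L\rceil)\rfloor$. For $\eps\ge2^{-\sqrt n}$,
this is $\Omega(\log n\log(1/\eps))$.
\end{proposition}

\begin{proof}
Let $Y$ and $Z$ be adjacent blocks of the output, each of length $m\ge L$.
For any bijection $\pi$ of $\zo^m$, the test $Z=\pi(Y)$ belongs to $\Pcl_n$.
The program XORs the first block into an $m$-bit register, applies $\pi$,
XORs in the second block, and accepts if the register is zero. Hence
$\Pr[Z=\pi(Y)]\le2^{-m}+\eps\le2\eps$.

Suppose that $H(Y\mid Z)$ and $H(Z\mid Y)$ are both at most $L/8$. Consider
the pairs $(y,z)$ in the support for which $\Pr[Y=y\mid Z=z]$ and
$\Pr[Z=z\mid Y=y]$ are both at least $2^{-L/2}=\sqrt\eps$. By Markov's
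inequality they have total probability at least $1/2$. They form a bipartite
graph of maximum degree at most $1/\sqrt\eps$. By K\H{o}nig's edge-coloring
theorem, some matching in this graph has probability at least
$\sqrt\eps/2>2\eps$. Extending the matching to a bijection gives a
contradiction.

Thus $H(Y,Z)\ge\min\{H(Y),H(Z)\}+L/8$. By induction, every block of
$2^i\lceil L\rceil$ consecutive output bits has entropy at least $iL/8$. The
seed length is at least the entropy of any block.
\end{proof}

\end{document}
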